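\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\df}{def}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Korn and Korn-Poincar\'e inequalities with optimal constants for special functions of bounded deformation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
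Let $u$ be a $GSBD^2$ function on a square and let $0<\theta\le1$. We find a small set of perimeter at most $(1+\theta)\cH(J_u)$ outside of which the squared $H^1$ distance of $u$ from an infinitesimal rigid motion is at most $C/\theta$ times the elastic energy. The rate $1/\theta$ is optimal. It follows that Friedrich's Korn-Poincar\'e inequality holds with a universal constant and with its factor $1+\theta$ replaced by $\frac12$, which is the best possible value.
\end{abstract}

\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, a displacement $u$ of a linearly elastic planar body has the energy $\int|e(u)|^2\,dx+\cH(J_u)$. Here $e(u)$ is the symmetric part of $\nabla u$ and $J_u$ is the crack. The energy space is $GSBD^2$, see \cite{DM}. A crack can detach parts of the body, so inequalities of Korn type hold only outside an exceptional set. The boundary of that set is paid for as surface energy, and one wants it as short as possible.

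Let $Q_\mu=(-\mu,\mu)^2$. Friedrich \cite[Theorem 1.1]{F1} proved that for $\theta,\eps>0$ and $u\in SBD^2(Q_\mu)$ there are paraxial rectangles $R_1,\dots,R_n$ and an infinitesimal rigid motion $a$ with
\begin{align}
\sum\nolimits_j\diam R_j&\le(1+\theta)\big(\cH(J_u)+\eps^{-1}\|e(u)\|_{L^2}^2\big),\label{F1}\\
\|u-a\|^2_{L^2(\tilde Q\setminus\bigcup_jR_j)}&\le C(\theta)\,\mu^2\big(\|e(u)\|_{L^2}^2+\eps\cH(J_u)\big).\label{F2}
\end{align}
Here $\tilde Q=Q_{\tilde\mu}$ with $\tilde\mu=\max\{\mu-3\sum_j\diam R_j,0\}$, and $C(\theta)$ is not explicit. The precise surface bound \eqref{F1} is used in the rigidity theory of \cite{FSch}.

Chambolle, Conti and Francfort \cite{CCF} proved a Korn-Poincar\'e inequality in every dimension, with a bound on the volume of the exceptional set. Estimates for $\nabla u$ with a bound on its perimeter are due to Conti, Focardi and Iurlano \cite{CFI} and Friedrich \cite{F2} in the plane, and to Cagnetti, Chambolle and Scardia \cite{CCS} in all dimensions and for all exponents. In these papers the perimeter is at most a large multiple of the size of the crack. Friedrich and Solombrino \cite{FS} refined the planar piecewise Korn inequality of \cite{F3} so that little boundary is added to the crack. They control the gradient in $L^1$, with a constant that depends on the tolerance.

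We obtain the optimal relation between the perimeter and the constant. The estimate includes the gradient and holds up to the boundary of the square.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. For $\theta\in(0,1]$ and $u\in GSBD^2(Q_\mu)$ there are a set $\omega\subset Q_\mu$ with
\begin{equation}\label{per}
\cH(\partial^*\omega\cap Q_\mu)\le(1+\theta)\,\cH(J_u),\qquad|\omega|\le4\,\cH(J_u)^2,
\end{equation}
and an infinitesimal rigid motion $a(x)=Ax+b$ such that
\begin{equation}\label{korn}
\mu^{-2}\|u-a\|^2_{L^2(Q_\mu\setminus\omega)}+\|\nabla u-A\|^2_{L^2(Q_\mu\setminus\omega)}\le\frac C\theta\,\|e(u)\|^2_{L^2(Q_\mu)}.
\end{equation}
For each of the two terms on the left, $C/\theta$ cannot be replaced by any $o(1/\theta)$ as $\theta\to0$.
\end{theorem}

The rate $1/\theta$ is exactly what is needed to remove $\theta$ from \eqref{F1}--\eqref{F2}.

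\begin{corollary}\label{cor}
For $\eps>0$ and $u\in SBD^2(Q_\mu)$ there are paraxial rectangles $R_1,\dots,R_n$ with
\[
\sum\nolimits_j\diam R_j\le\tfrac12\big(\cH(J_u)+\eps^{-1}\|e(u)\|_{L^2}^2\big)
\]
for which \eqref{F2} holds with a universal constant. The factor $\frac12$ cannot be lowered. If countably many rectangles are allowed, one may add $\mu^2\|\nabla u-A\|^2_{L^2(\tilde Q\setminus\bigcup_jR_j)}$ to the left side of \eqref{F2}.
\end{corollary}

Like \cite{F1}, we treat only the plane and the exponent $2$. Planar geometry is essential for the proof.

Section \ref{s2} reduces both results to a modification theorem and proves their optimality. Section \ref{s3} states the tools, and Section \ref{s4} deduces the modification theorem from them. The tools are proved in Sections \ref{s5} and \ref{s6}. The results we quote are collected in the appendix.

\subsection*{Overview of the proof}

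\textbf{(A)} We partition the square by minimizing the length of the new cuts minus a small multiple of $\sum_j|P_j|^{1/2}$. Each piece satisfies an isoperimetric inequality, and from this we derive Korn's inequality on it. We call the interfaces that do not belong to the crack \emph{windows}.

\textbf{(B)} The first candidate for $\omega$ is the complement of the largest piece. Its perimeter exceeds the crack length by at most the length $X$ of the windows in its boundary. If enlarging the candidate cannot save the length $X$, then Crofton's formula shows that its connected parts are almost convex.

\textbf{(C)} A window of length $y$ acts as a hinge. We show that, for most windows, turning the hinge by an angle $\alpha$ costs an energy of order at least $\alpha^2y^2$. To avoid any loss here we need (B), which prevents the pieces from branching near the window.

\textbf{(D)} We then shorten the candidate by $X$, either by removing pieces from it or by shrinking one of its parts. By (C) this can be done so that the uncovered region contributes at most $C\,\cH(J_u)X^{-1}\|e(u)\|_{L^2}^2$ to the left side of \eqref{korn}.

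Several steps adapt known ideas. Dense portions of the crack are replaced by boxes as in \cite{F1}. Cutting a cracked body into pieces with uniform constants is the strategy of \cite{F3,F4}, where John domains are used. Comparing rigid motions along crack-free segments comes from \cite{CCF}. We also use De Giorgi's density argument, Gustin's boxing argument \cite{Gu}, and a level set argument in the manner of Caffarelli and Peral \cite{CP}.

\section{Basic notions and main modification theorem}\label{s2}

\subsection{Basic notions}

Let $Q=Q_1$. For a set $F\subset Q$ of finite perimeter we write $\partial F=\partial^*F\cap Q$ and $\Per(F)=\cH(\partial F)$, while $\Per_{\R^2}(F)$ is its perimeter in the plane. The points of density $0$ and $1$ form $F^0$ and $F^1$, and $\bar F$ is the support of $\chi_F$. Relations between sets hold up to null sets. The convex hull is denoted by $\co$.

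A \emph{rigid motion} is a map $a(x)=Ax+b$ with $A$ skew. We normalize $|A|$ so that $|a(x)-a(y)|=|A||x-y|$, and we put $\|a\|=\sup_Q|a|$.

The signs $\ls$, $\gs$ and the words ``boundedly many'' refer to universal constants. If a hypothesis contains $\ls$, the constants in the conclusion may depend on the constant in the hypothesis.

\textbf{Free lines.} Consider a Caccioppoli partition of $Q$ whose interfaces have total length $s<2$. Let $I_1$ and $I_2$ be the projections of the interfaces to the two axes. Then $|I_1|^2+|I_2|^2\le s^2$. Almost every vertical or horizontal line that misses the interfaces stays in one element. These lines cross each other, so
\begin{equation}\label{free}
\text{one element contains }Q\setminus(I_1\times I_2),\qquad|I_1\times I_2|\le s^2/2.
\end{equation}
In particular, every $F\subset Q$ satisfies
\begin{equation}\label{iso}
\min\{|F|,|Q\setminus F|\}\le\tfrac12\Per(F)^2.
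\end{equation}

\textbf{Integral geometry.} We use the invariant measure on lines \cite{Sa}, normalized so that the number of intersections with a rectifiable set $\Gamma$ has integral $2\cH(\Gamma)$. The lines meeting a compact connected set $Z$ have measure $\Per_{\R^2}(\co Z)$. If $B\subset B'$ are balls of radii $r\le r'$ and $\mathcal L$ is a set of lines of measure $\xi$, then
\begin{equation}\label{pairs}
\big|\{(y,y')\in B\times B':\text{ the line through $y,y'$ is in }\mathcal L\}\big|\ls\xi\,r\,r'^2.
\end{equation}

\subsection{Main modification result}

\begin{theorem}\label{mod}
Let $K\subset Q$ be a countably rectifiable Borel set with $H:=\cH(K)\le1$ and $\cH(K\cap B_r(x))\le128r$ for all balls. Let $u\in SBV(Q;\R^2)\cap L^\infty$ with $\nabla u\in L^2$ and $J_u\subset K$, and put $E=\|e(u)\|_{L^2}^2$. For $\theta\in(0,1]$ there are a rigid motion $a$ and a set $\omega$ with $|\omega|\le1$ such that
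\[
\Per(\omega)\le(1+\theta)H,\qquad\int_{Q\setminus\omega}|u-a|^2+|\nabla u-\nabla a|^2\ls E/\theta.
\]
Moreover, $\omega$ contains every set $W$ with $|W|\le1$ and $\partial W\subset K$.
\end{theorem}

\subsection{Proof of the Korn-Poincar\'e inequality}

\noindent{\em Proof of \eqref{per}--\eqref{korn}.} By scaling let $\mu=1$. If $\cH(J_u)\ge1$, take $\omega=Q$. So let $\cH(J_u)<1$, and suppose first that $u\in SBV\cap L^\infty$ with $\nabla u\in L^2$.

Let $W$ be the union of the maximal half-open dyadic squares $S\subset Q$ with $\cH(J_u\cap S)>4\,{\rm side}(S)$. Then $|W|\le1$. Let $K$ consist of $J_u\setminus W$ and of the parts in $Q$ of the boundaries of these squares. We have $\cH(K)\le\cH(J_u)$, and $\cH(K\cap S)\le8\,{\rm side}(S)$ for every dyadic square $S$. Theorem \ref{mod} therefore applies to $u\chi_{Q\setminus W}$. It gives a set $\omega\supset W$, so the estimate holds for $u$ itself.

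For general $u$ take the approximations $u_k$ of (A1), with their sets $\omega_k$ and rigid motions $a_k$. As $|Q\setminus\omega_k|\ge3$ and $u_k\to u$ in measure, the $a_k$ are bounded. Along a subsequence, $a_k\to a$ and $\chi_{\omega_k}\to\chi_\omega$ in $L^1$. Ambrosio's compactness theorem \cite[Theorem 4.36]{AFP}, applied to $(u_k-a_k)\chi_{Q\setminus\omega_k}$, and lower semicontinuity give \eqref{korn} and the perimeter bound. We have $|\omega|\le1$, so \eqref{iso} gives the volume bound. \eop

\noindent{\em Optimality of the rate.} Let $\mu=1$, $\rho=\frac1{100}$, $d(x)=\dist(x,[-\rho,\rho]\times\{0\})$, $R=\{d<\rho\}$ and $z=(0,\rho)$. Let $\varphi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and positive on $(1,2)$. For $\delta<\rho/4$ put
\[
u(x)=\chi_R(x)\,\varphi(|x-z|/\delta)\,(x-z)^\perp,\qquad\theta=\delta/\Per(R).
\]
Then $\cH(J_u)=\Per(R)-2\delta$ and $\|e(u)\|_{L^2}^2\ls\delta^2$. If $\omega$ satisfies \eqref{per}, then $\Per(\omega)\le\Per(R)-\delta$. By \eqref{free}, some rectangle around $R$ has its boundary outside $\omega$. Since $R$ is convex, it follows that $\Per_{\R^2}(\omega\cap R)\le\Per(\omega)$.

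The Lipschitz field $V=\min\{2d/\rho,1\}\nabla d$ satisfies $|V|\le1$ and equals the outer normal on $\partial R$. Its divergence vanishes in $B_{\rho/2}(z)$. Hence
\[
\Per(R)-\delta\ge\int_{\omega\cap R}\operatorname{div}V=\Per(R)-\int_{R\setminus\omega}\operatorname{div}V,
\]
and so $|R\setminus(\omega\cup B_{\rho/2}(z))|\gs\delta$. On this set $u=(x-z)^\perp$, whereas $u=0$ on a subset of $Q\setminus\omega$ of measure at least $1$. For every $a$, both terms on the left of \eqref{korn} are thus $\gs\delta\gs\theta^{-1}\|e(u)\|_{L^2}^2$. \eop

\noindent{\em Proof of Corollary \ref{cor}.} Let $\mu=1$, $E=\|e(u)\|_{L^2}^2$ and $h=\cH(J_u)+E/\eps$. If $h\ge\frac23$, one rectangle of diameter $\frac13$ makes $\tilde Q$ empty. So let $h<\frac23$.

Apply Theorem \ref{main} with $\theta=\min\{1,E/(\eps\cH(J_u))\}$. (If $\cH(J_u)=0$ take $\theta=1$. If $E=0$ let $\theta\to0$ and use compactness.) Then $\Per(\omega)\le h$, $|\omega|\le1$, and the right side of \eqref{korn} is $\ls E+\eps\cH(J_u)$.

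Let $R_j$ be the smallest paraxial rectangles containing the indecomposable components $\omega_j$ of $\omega$, see (A5). By \eqref{free}, no $R_j$ touches two opposite sides of $Q$. Almost every paraxial line through $R_j$ thus meets $\partial\omega_j$ at least once, and at least twice if $\bar R_j\subset Q$. Hence $\diam R_j\le\Per(\omega_j)$, and $2\diam R_j\le\Per(\omega_j)$ if $\bar R_j\subset Q$.

Discard the rectangles touching the boundary of $Q$, which miss $Q_{1-h}$. Add one rectangle, if necessary, so that $\sum_j\diam R_j=h/2$. Then $\tilde Q\subset Q_{1-h}$, which proves the version with countably many rectangles. As $BD(Q)\subset L^2$, dominated convergence allows us to keep only finitely many of them in \eqref{F2}, again adjusting the sum to $h/2$.

For optimality take $u=(1,0)\chi_D$ with $D=\{|x_1|+|x_2|<\rho\}$ and $\rho$ small, and let $\eps\to0$. Then \eqref{F2} forces the rectangles to cover $D$ up to a set of vanishing measure. Their widths, and their heights, sum to at least $2\rho-o(1)$. So $\sum_j\diam R_j\ge2\sqrt2\rho-o(1)=\frac12\cH(J_u)-o(1)$. \eop

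\section{Pieces, windows and trace estimate}\label{s3}

From now on we are in the setting of Theorem \ref{mod}. The lemmas of this section are proved in Section \ref{s5}.

\subsection{The partition}

For a Caccioppoli partition $(P_j)_{j\ge0}$ of $Q$, ordered by decreasing area, put $L_j=|P_j|^{1/2}$ and $\Gamma=K\cup\bigcup_j\partial P_j$. For $F\subset P_j$ let
\[
I_j(F;B)=\cH\big((\partial F\cap P_j^1\cap B)\setminus K\big),\qquad I_j(F)=I_j(F;Q).
\]

\begin{lemma}\label{part}
There is a partition such that
\begin{itemize}
\item[(i)] $\cH(\Gamma)\le1.1H$, and $\cH(\Gamma\cap B_r)\ls r$ for all balls;
\item[(ii)] $|F|^{1/2}\ls I_j(F)$ whenever $F\subset P_j$ and $|F|\le\frac12|P_j|$;
\item[(iii)] $\cH(\partial P_j\setminus K)\le\frac1{100}\Per(P_j)$ for $j\ge1$.
\end{itemize}
\end{lemma}

We fix this partition and call its elements \emph{pieces}. By \eqref{free} and \eqref{iso}, we have $|Q\setminus P_0|\le0.61$, and $L_j\le\Per(P_j)$ for $j\ge1$. Hence $\sum_{j\ge1}L_j\ls H$.

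\begin{lemma}\label{dens}
\begin{itemize}
\item[(i)] There is $\kappa_1>0$ such that, if $F\subset P_j$ and $|F\cap B_{2r}|\le\min\{\kappa_1r^2,\frac12|P_j|\}$, then
\[
|F\cap B_r|^{1/2}+\cH\big((\Gamma\cap B_r)\setminus F^0\big)\ls I_j(F;B_{2r}).
\]
\item[(ii)] $\bar P_j$ is connected and $\diam\bar P_j+\Per_{\R^2}(P_j)\ls L_j$. For $x\in\bar P_j$ and $r\ls L_j$ we have $|P_j\cap B_r(x)|\gs r^2$.
\item[(iii)] If $h\in SBV\cap L^\infty$ satisfies $h\ge0$, $J_h\subset K$ and $|P_j\cap\{h>0\}|\le\frac12|P_j|$, then
\[
\|h\|_{L^4(P_j)}^2+\int_{\partial P_j}h^2\,d\cH\ls\|\nabla h\|^2_{L^{4/3}(P_j)}.
\]
\end{itemize}
\end{lemma}

Values on $\partial P_j$ are traces from $P_j$. By (ii), a ball of radius $\ls r$ meets only boundedly many pieces with $L_j\ge r$. By (ii) and Lemma \ref{part}(i), the pieces with $L_j<r$ that meet it satisfy $\sum L_j\ls r$.

\begin{lemma}\label{kornP}
There are rigid motions $a_j$, with gradients $A_j$, such that $v_j=u-a_j$ satisfies
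\[
\int_{P_j}|\nabla v_j|^2+L_j^{-2}\int_{P_j}|v_j|^2+L_j^{-1}\int_{\partial P_j}|v_j|^2\,d\cH\ls\int_{P_j}|e(u)|^2.
\]
\end{lemma}

Subtracting $a_0$ from $u$, we assume $a_0=0$. Let $g=\sum_j|\nabla v_j|\chi_{P_j}$, so that $|e(u)|\le g$. With the maximal operator $\mathcal Mf=(\mathsf M|f|^{4/3})^{3/4}$, where $\mathsf M$ is the uncentered Hardy--Littlewood operator, put $e_j=\int_{P_j}(\mathcal Mg)^2$. The maximal theorem and Lemma \ref{dens}(ii) give
\begin{equation}\label{ej}
\sum\nolimits_je_j\ls E,\qquad\|g\|^2_{L^{4/3}(B_r(x))}\ls r\,e_j\quad\text{for }x\in\bar P_j,\ r\ls L_j.
\end{equation}

A piece may meet a small ball in several separate branches. The local trace inequality therefore involves several constants.

\begin{lemma}\label{loc}
Let $x\in\bar P_j$, $r\ls L_j$ and $m\ge r^{-1/2}\|g\|_{L^{4/3}(B_{4r}(x))}$. There are boundedly many sets $G_l\subset P_j\cap B_{4r}(x)$ with $|G_l|\gs r^2$ and vectors $\cc_l$ such that $|v_j-\cc_l|\ls m$ on $G_l$ and
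\[
\int_{\partial P_j\cap B_r(x)}\min_l|v_j-\cc_l|^2\,d\cH\ls r\,m^2.
\]
\end{lemma}

\subsection{Almost convexity}

For $k<j$, the \emph{window} between $P_j$ and $P_k$ is $\Sigma_{jk}=(\partial P_j\cap\partial P_k)\setminus K$. Its length is $y_{jk}=y_{kj}$. The pieces are \emph{adjacent} if $y_{jk}>0$. Each $P_j$ is adjacent to boundedly many $P_k$ with $k<j$. Since $u$ does not jump on windows, $a_j-a_k=v_k-v_j$ on $\Sigma_{jk}$. Put
\[
\omega_0=Q\setminus P_0,\qquad X=\sum\nolimits_{j\ge1}y_{j0},\qquad\sigma=\cH(K\setminus\partial P_0).
\]
Then $\Per(\omega_0)=H-\sigma+X$. For a closed ball $B$ define
\[
\df(B)=\cH\big((B\cap K)\setminus\partial P_0\big)+\sup_{F\subset B\cap Q,\ |F|\le2}\big(\Per(\omega_0)-\Per(\omega_0\cup F)\big).
\]
If $X\le\theta H$ or $\sigma\ge X$, then $\omega=\omega_0$ satisfies the estimates of Theorem \ref{mod}. If $|F|\le2$ and $\Per(\omega_0\cup F)\le\Per(\omega_0)-X$, then $\omega=\omega_0\cup F$ does, because $|\omega|\le1$ by \eqref{iso}. We may therefore assume from now on that
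\begin{equation}\label{stand}
\vartheta:=X/H>\theta,\qquad\sigma<X,\qquad\df(B)\le2X\ \text{ for every ball }B.
\end{equation}
Note that $\vartheta\le1$. We set $T=(E/\vartheta)^{1/2}$.

\begin{lemma}\label{conv}
Let $Z\subset\bar Q$ be compact and connected, with $|\co Z|<2$, and contained in the interior of the closed ball $B$. Let $\xi>0$ and $\xi\ge\df(B)+\cH(Z\cap\omega_0^0)$.
\begin{itemize}
\item[(i)] Some neighborhood $D$ of $Z$ satisfies $\Per_{\R^2}(\omega_0\cap D)\le\Per_{\R^2}(\co Z)+2\xi$.
\item[(ii)] There is an exceptional set of lines of measure $\ls\xi$ such that, on every other line, the open segment between any two points of $Z$ lies in $\omega_0^1\setminus K$.
\item[(iii)] For $c>0$ there is $M_1(c)$ with the following property. Let $B^1\subset B^2$ be balls of radii $M_1\xi\le r_1\le r_2$. Let $G_l\subset Z\cap B^l$ with $|G_l|\ge cr_l^2$, and let $b_l$ be rigid motions with $|u-b_l|\le\tau$ on $G_l$, $l=1,2$. Then
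\[
\sup_{B^1}|b_1-b_2|\le C(c)\big(\tau+r_1^{-1/2}\|g\|_{L^{4/3}(B^2)}\big).
\]
\end{itemize}
\end{lemma}

Let $M\ge10$ be a universal constant, fixed in the next lemma. A piece $P_j$, $j\ge1$, is \emph{large} if $L_j\ge MX$ and \emph{small} otherwise. A \emph{chain} is a finite sequence of distinct large pieces in which consecutive members are adjacent.

\begin{lemma}\label{chain}
If $M$ is large enough, every chain has the following properties. Let $\lambda$, $L^-$ and $L^+=L_m$ be the sum, the minimum and the maximum of its $L_j$. Let $Z$ be the union of its $\bar P_j$, and let $z,z'$ lie in the first and in the last of these sets.
\begin{itemize}
\item[(i)] $\lambda\ls|z-z'|+L^+$.
\item[(ii)] Any two members satisfy $\|a_j-a_k\|\ls T/L^-$ and $\sup_Z|a_j-a_k|\ls T\lambda/L^-$.
\item[(iii)] If $|z-z'|\le L^+$, every member satisfies $\sup_{\bar P_j}|a_j-a_m|+L_j|A_j-A_m|\ls T$.
\end{itemize}
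\end{lemma}

\subsection{Trace estimate}

The following estimate is the core of the argument. It is proved in Section \ref{s6}.

\begin{theorem}\label{hinge}
Assume \eqref{stand}. After discarding windows of total length at most $X/10$, every remaining window $\Sigma_{jk}$, $k<j$, satisfies
\begin{equation}\label{good}
y_{jk}\gs\vartheta L_j,\qquad\|a_j-a_k\|^2\ls\frac{E}{Xy_{jk}}.
\end{equation}
\end{theorem}

We call these windows \emph{good}. For every window, Lemma \ref{kornP} gives $\int_{\Sigma_{jk}}|a_j-a_k|^2\,d\cH\ls E$, and hence
\begin{equation}\label{transl}
\|a_j-a_k\|^2\ls|A_j-A_k|^2+E/y_{jk}.
\end{equation}

\section{Proof of the modification result}\label{s4}

We prove Theorem \ref{mod} under \eqref{stand}. We construct $\omega$ with $|\omega|\le2$ and
\begin{equation}\label{goal}
\Per(\omega)\le\Per(\omega_0)-X,\qquad\sum\nolimits_{j\ge1}|P_j\setminus\omega|\,\|a_j\|^2\ls T^2.
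\end{equation}
Then $\Per(\omega)\le H$, and $|\omega|\le1$ by \eqref{iso}. The integral estimate with $a=0$ follows from Lemma \ref{kornP} and $T^2\le E/\theta$.

\textbf{Step 1: Removing pieces.} Let $R$ be a finite union of pieces $P_j$, $j\ge1$, and let $\Pi$ be the sum of their perimeters. Lemma \ref{part}(iii) and $\sigma<X$ give
\begin{equation}\label{rem}
\cH(\partial R\cap\partial P_0)\ge0.99\,\Pi-2X,\qquad\cH(\partial R\setminus\partial P_0)\le0.01\,\Pi+X.
\end{equation}
If $\Pi\ge6X$, then $\omega=\omega_0\setminus R$ satisfies the first inequality in \eqref{goal}. In particular, it suffices to find a single large piece with
\begin{equation}\label{one}
L_i\|a_i\|\ls T.
\end{equation}

\textbf{Step 2: Small pieces.} Let $\mathcal A$ be either $\{0\}$ or a set of indices of large pieces. Suppose that the windows between small pieces and the $P_k$, $k\in\mathcal A$, have total length at least $X/2$. We claim that \eqref{goal} can be achieved if $X\|a_k\|\ls T$ for all $k\in\mathcal A$.

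The good ones among these windows have length at least $0.4X$. By Lemma \ref{part}(iii), the small pieces bordering them have total perimeter at least $40X$. Choose a minimal finite family of them with $\Pi\ge6X$. Its members satisfy $\sum_jL_j\ls X$. For each of them choose a good window $\Sigma_{jk}$ with $k=k(j)\in\mathcal A$. By \eqref{good},
\[
\sum_jL_j^2\|a_j\|^2\ls\sum_j\frac{EL_j}{X\vartheta}+X^2\max_{k\in\mathcal A}\|a_k\|^2\ls T^2.
\]
Step 1 now proves the claim.

\textbf{Step 3: Choice of a cluster.} By Step 2 with $\mathcal A=\{0\}$, we may assume that the good windows between $P_0$ and large pieces have length at least $0.4X$. There are finitely many large pieces. Adjacency divides them into connected families, which we call \emph{clusters}.

Since $\sum_{j\ge1}L_j\ls H$, there is a cluster $\mathcal C$ whose good windows to $P_0$ have length $\gs\vartheta\ell$, where $\ell=\sum_{j\in\mathcal C}L_j$. The cluster lies in a ball of radius $\ls\ell$. Apply Lemma \ref{loc} to $v_0$ on this ball, with $m^2\ls E$. Lemma \ref{kornP} gives $\sum_{j\in\mathcal C}\int_{\partial P_j}|v_j|^2\ls\ell E$. By Chebyshev's inequality and the pigeonhole principle, there are a vector $\cc$ and a subset $\Sigma$ of these windows with
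\begin{equation}\label{Sig}
\cH(\Sigma)\gs\vartheta\ell,\qquad|a_j(z)-\cc|\ls T\quad\text{for }z\in\Sigma\cap\Sigma_{j0}.
\end{equation}
Let $P_j$ be a smallest piece of $\mathcal C$ whose window meets $\Sigma$, and fix $z\in\Sigma\cap\Sigma_{j0}$.

\textbf{Step 4: The windows are spread out.} Suppose that some $z'\in\Sigma\cap\Sigma_{k0}$ has $d:=|z-z'|\ge L_j$. Join $P_j$ to $P_k$ by a chain and use the notation of Lemma \ref{chain}. By \eqref{transl} and \eqref{good},
\begin{equation}\label{aj}
\|a_j\|\ls|A_j|+T/L_j.
\end{equation}

If $L^+\le d$, then $\lambda\ls d$ by Lemma \ref{chain}(i). By \eqref{Sig} and Lemma \ref{chain}(ii),
\[
d\,|A_j|=|a_j(z)-a_j(z')|\ls T+|a_k(z')-a_j(z')|\ls Td/L^-.
\]
Hence $L^-\|a_j\|\ls T$. By Lemma \ref{chain}(ii), the smallest member of the chain satisfies \eqref{one}.

If $L^+>d$, then \eqref{Sig} and Lemma \ref{chain}(iii) give $d\,|A_m|=|a_m(z)-a_m(z')|\ls T$, and therefore $L_j|A_j|\ls T$. By \eqref{aj}, $P_j$ satisfies \eqref{one}.

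\textbf{Step 5: The windows are concentrated.} In the remaining case $\Sigma\subset B_{L_j}(z)$. By the choice of $j$, only boundedly many windows meet $\Sigma$. One of them, say $\Sigma_{k0}$, has $y_{k0}\gs\vartheta\ell$. With $t=(X\ell)^{1/2}\ge X$, \eqref{good} gives
\[
t\|a_k\|\ls T.
\]
By Lemma \ref{chain}(ii), the same bound holds for every piece that can be reached from $P_k$ by a chain with $L^->t$.

Suppose that $\mathcal C$ contains a piece with $L_i\le t$. Follow a chain from $P_k$ to the first such piece $P_i$. Either $i=k$, or its predecessor obeys the above bound and we apply Lemma \ref{chain}(ii) to the last link. In both cases $P_i$ satisfies \eqref{one}.

We may thus assume $t\|a_i\|\ls T$ for all $i\in\mathcal C$. By Step 2 with $\mathcal A=\mathcal C$, we may also assume that the windows between $\mathcal C$ and small pieces have length less than $X/2$. Then $R=\bigcup_{i\in\mathcal C}P_i$ satisfies $\cH(\partial R\setminus\partial P_0)\le2X$. By \eqref{rem}, $\Per(R)\ge7X$ and $\Per(R)\gs\ell\gs\Per_{\R^2}(R)$.

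The connected set $\bar R$ does not touch two opposite sides of $Q$, by \eqref{free}. So there is $x_0\in\bar Q$ with $\dist(x_0,R)\ls\ell$ that lies on all sides touched by $\bar R$. Put
\[
s=\frac{5X}{\Per(R)},\qquad R'=x_0+(1-s)(R-x_0),\qquad\omega=(\omega_0\setminus R)\cup R'.
\]
Then $|\omega|\le2$ and $\Per(R')\le(1-s)\Per(R)$. Hence
\[
\Per(\omega)\le\Per(\omega_0)-\Per(R)+4X+(1-s)\Per(R)=\Per(\omega_0)-X.
\]
During the dilation the boundary of $R$ moves by $\ls s\ell$. So $|R\setminus R'|\ls s\ell\Per_{\R^2}(R)\ls t^2$, and \eqref{goal} follows.

\textbf{Conclusion.} Let $|W|\le1$ and $\partial W\subset K$. By Lemma \ref{part}(ii), each piece lies in $W$ or in its complement, and $P_0$ lies in the complement. Adjacent pieces lie on the same side. In every case above, and in the cases excluded by \eqref{stand}, $Q\setminus\omega$ meets only pieces connected to $P_0$ by adjacency. Hence $W\subset\omega$. \eop

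\section{Proofs of lemmas}\label{s5}

\subsection{The partition}

\noindent{\em Proof of Lemma \ref{part}.} For small $\kappa>0$ we minimize
\[
\mathcal F=\cH(\Gamma\setminus K)-\kappa\sum\nolimits_jL_j=\sum\nolimits_j\big(\tfrac12\cH(\partial P_j\setminus K)-\kappa L_j\big)
\]
over ordered Caccioppoli partitions. In this proof, implicit constants do not depend on $\kappa$.

\emph{Existence.} We have $L_j\le\Per(P_j)$ for $j\ge1$. A partition that is no worse than $\{Q\}$ therefore satisfies $\cH(\Gamma\setminus K)\le\kappa\sum_{j\ge1}L_j\le2\kappa\cH(\Gamma)$. This gives the first bound in (i), and compactness of minimizing sequences \cite[Theorem 4.19]{AFP}.

Given $\delta>0$, choose a compact $K_\delta\subset K$ with $\cH(K\setminus K_\delta)<\delta$ that is a finite disjoint union of compact subsets of $1$-Lipschitz graphs. Take short transversal segments starting on $K_\delta$. One that starts inside a set $P$ either stays in $P$ or meets $\partial P\setminus K_\delta$. Thus
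\[
\cH(\partial P\cap K_\delta)\ls\cH(\partial P\setminus K_\delta)+C_\delta|P|.
\]
For small $\kappa$ and $j\ge1$, the $j$-th term of $\mathcal F$ is hence at least $-\cH(\partial P_j\cap(K\setminus K_\delta))-C_\delta|P_j|$. The terms with $j>N$ then sum to at least $-2\delta-C_\delta N^{-1/2}$. The sum over $j\le N$ is lower semicontinuous up to an error $2\delta$, because perimeter in $Q\setminus K_\delta$ is lower semicontinuous. Letting $N\to\infty$ and then $\delta\to0$, we obtain a minimizer.

\emph{Splitting and merging.} Splitting $F$ off $P_j$ gives, for $|F|\le\frac12|P_j|$,
\[
I_j(F)\ge\kappa\big(|F|^{1/2}+|P_j\setminus F|^{1/2}-L_j\big)\ge\tfrac\kappa2|F|^{1/2}.
\]
This is (ii), once $\kappa$ is fixed. Merging two pieces gives
\begin{equation}\label{merge}
\cH\big((\partial P_j\cap\partial P_k)\setminus K\big)\le\kappa\min\{L_j,L_k\}.
\end{equation}
Making $B_r\cap Q$ a new piece gives
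\[
\cH\big((\Gamma\setminus K)\cap B_r\big)\le2\pi r+\kappa\sum\nolimits_j|P_j\cap B_r|^{1/2}\le2\pi r+C\kappa\big(\cH(\Gamma\cap B_r)+r\big).
\]
For small $\kappa$ this completes (i). In particular $L_j<1$ for $j\ge1$.

\emph{Proof of (iii).} Let $S_r(x)$ be the paraxial square with center $x$ and side $2r$. For $r<1$, the part of its boundary in $Q$ is connected. If $0<|P_k\cap S_r(x)|<|P_k|$, then by (ii) this boundary meets $P_k$ in positive length, for almost every such $r$.

Let $x\in\partial P_j\cap\partial P_k$ with $k\neq j$. If $P_k\subset S_{L_j/2}(x)$, then $\Per(P_k)\ge L_k$. Otherwise the boundary of $S_r(x)$ meets both $P_j$ and $P_k$ for almost every $r<L_j/2$, and hence it meets $\partial P_k$. In both cases
\[
\min\{L_j,L_k\}\le2\,\cH\big(\partial P_k\cap\overline{S_{L_j/2}(x)}\big).
\]
By \eqref{merge}, $\cH(\partial P_j\setminus K)\ls\kappa\cH(\Gamma\cap U)$, where $U$ is the $L_j$-neighborhood of $\bar P_j$.

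It remains to cover $U$ by $\ls\Per(P_j)/L_j$ squares of side $\ls L_j$, since then (i) gives $\cH(\partial P_j\setminus K)\ls\kappa\Per(P_j)$. The covering is clear if $L_j\ge\frac14$ or if $P_j\subset S_{2L_j}(x)$ for some $x$. Otherwise let $x\in\bar P_j$. For almost every $r\in(L_j,2L_j)$, the boundary of $S_r(x)$ meets $P_j$. As $|P_j|=L_j^2$, its part in $Q$ is contained in $P_j$ for at most half of these radii. Thus $\cH(\partial P_j\cap S_{2L_j}(x))\ge L_j/2$. A maximal disjoint family of such squares gives the covering. We finally fix $\kappa$ small. \eop

\noindent{\em Proof of Lemma \ref{dens}.} (i) Let $I=I_j(F;B_{2r})$ and $f(t)=|F\cap B_t|$. Lemma \ref{part}(ii) gives $f^{1/2}\le C(I+f')$ almost everywhere on $(0,2r)$. If $f(r)^{1/2}>2CI$, then $f^{1/2}\le2Cf'$ on $(r,2r)$, and so $f(2r)\gs r^2$. This proves the bound on $|F\cap B_r|$ when $f(2r)\le\kappa_0r^2$, for a small $\kappa_0$.

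Take $\kappa_1=\kappa_0/4$. At $\cH$-almost every $x\in(\Gamma\cap B_r)\setminus F^0$, the density of $F$ is at least $\frac12$. Start from $t=r/2$ and halve $t$ as long as $|F\cap B_{2t}(x)|\le\kappa_0t^2$ remains true. At the last such $t$ we have $|F\cap B_t(x)|>\kappa_0t^2/4$. The bound just proved gives $t\ls I_j(F;B_{2t}(x))$. Vitali's covering lemma and Lemma \ref{part}(i) yield the claim.

(ii) Connectedness follows from Lemma \ref{part}(ii), and the density bound from (i) with $F=P_j$. Counting disjoint balls of radius $L_j$ centered on $\bar P_j$ bounds the diameter. Lemma \ref{part}(i) then bounds the perimeter.

(iii) Apply (i), with a very large ball, to the sets $P_j\cap\{h^2>t\}$. The coarea formula and Minkowski's inequality give
\[
\|h^2\|_{L^2(P_j)}+\int_{\partial P_j}h^2\,d\cH\ls\int_{P_j}h|\nabla h|\le\|h\|_{L^4(P_j)}\|\nabla h\|_{L^{4/3}(P_j)}.
\]
The claim follows. \eop

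\subsection{Korn's inequality on the pieces}

\noindent{\em Proof of Lemma \ref{kornP}.} Write $P=P_j$, $L=L_j$ and $q=\frac43$. It suffices to estimate the gradient. The other two terms then follow from Lemma \ref{dens}(iii), applied to the positive and negative parts of the components minus their medians.

\textbf{Step 1: A local estimate.} Let $S$ be a dyadic square of side $\ls L$, rescaled to side $1$, and let $S^*=3S\cap Q$. Let $w=(u-b)\chi_P$ for a rigid motion $b$, and take norms over $S^*$. We claim that there is a universal $N\ge1$, and for each $\eps>0$ a constant $C_\eps$, such that
\begin{align}
\int_S\big(|\nabla w|-N\|\nabla w\|_q\big)_+&\le\eps\|\nabla w\|_q+C_\eps\|e(w)\|_q,\label{LA}\\
\min_{A\text{ skew}}\int_P|\nabla w-A|&\le\eps\|\nabla w\|_q+C_\eps\|e(w)\|_q\qquad\text{if }P\subset S^*.\label{LB}
\end{align}
Otherwise there are configurations $(P^n,w_n)$, with the same $S$ and $S^*$, for which $\|\nabla w_n\|_q=1$, $\|e(w_n)\|_q\to0$ and the left side exceeds $\eps$. We have $\cH(J_{w_n})\ls1$.

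Fix $\eta\in(0,1)$. By (A2) we can subtract piecewise constant functions from $w_n$ to obtain a uniformly bounded sequence $\hat w_n$ with $\cH(J_{\hat w_n}\setminus J_{w_n})\le\eta$. By Ambrosio's theorem, a subsequence converges in $L^1$ to some $w\in SBV$ with $e(w)=0$, $\|\nabla w\|_q\le1$ and $\cH(J_w)\ls1$. By (A3), $w=\sum_ib_i\chi_{D_i}$ with distinct rigid motions $b_i$ and $\sum_i|D_i|^{1/2}\ls1$.

We next show that $\nabla w_n\to\nabla w$ in $L^1$. Divide $S^*$ into squares of side $\delta$. Apply (A4) to $\hat w_n-w$ on those squares where its jump set has length at most $c\delta$, with $c$ small. The remaining squares and the exceptional sets have total area $\ls\delta$. The rigid motions given by (A4) tend to $0$, since $\hat w_n-w\to0$. So the gradients converge in measure, and hence in $L^1$.

Fix $i$. By the coarea formula, there are $t_n\in(\delta,2\delta)$ such that the boundary of $\{|\hat w_n-b_i|<t_n\}$ outside $J_{\hat w_n}$ has, in the limit, length at most
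\[
\sum_{l\ne i}\delta^{-1}|\nabla b_l-\nabla b_i|\,\big|D_l\cap\{|b_l-b_i|\le3\delta\}\big|.
\]
If $\nabla b_l\ne\nabla b_i$, the set $\{|b_l-b_i|\le3\delta\}$ is a disc of radius $3\delta/|\nabla b_l-\nabla b_i|$. So each term is $\ls|D_l|^{1/2}$ and tends to $0$ with $\delta$. A diagonal argument gives sets $F_n\to D_i$ in measure with $\limsup_nI(F_n\cap P^n;S^*)\le\eta$, where $I$ is taken in $P^n$.

Consider \eqref{LA}. If $\nabla b_i\ne0$, then $|D_i\setminus P^n|\to0$, because $\nabla w_n=0$ outside $P^n$. Apply Lemma \ref{dens}(i) on boundedly many small balls covering $S$. It shows that either $|D_i|\gs1$ or $|D_i\cap S|^{1/2}\ls\eta$. In the first case $|\nabla b_i|\le N$ for a universal $N$. The sets of the second kind cover an area $\ls\eta$ of $S$. By H\"older's inequality, the left side of \eqref{LA} is $\ls\eta^{1/4}$ in the limit. This is a contradiction for small $\eta$.

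Consider \eqref{LB}. We may assume $P^n\to P^\infty$ in measure, where $|P^\infty|\gs1$. By Lemma \ref{part}(ii), for each $i$ one of the sets $P^\infty\cap D_i$ and $P^\infty\setminus D_i$ has area $\ls\eta^2$. The sets $P^\infty\cap D_i$ of area $\ls\eta^2$ have total area $\ls\eta$. So for small $\eta$ one $D_i$ covers $P^\infty$ up to an area $\ls\eta^2$. Then $|\nabla b_i|\ls1$, and the choice $A=\nabla b_i$ gives the same contradiction.

\textbf{Step 2: Level sets.} Let $A$ be a skew matrix minimizing $\int_P|\nabla u-A|$. Put $f=|\nabla u-A|\chi_P\in L^2$ and $e=|e(u)|\chi_P$. Choose a dyadic square $S_0$ of side comparable to $L$ with $P\subset S_0^*$, and rescale its side to $1$.

For $t>t_0:=\|f\|_q$, consider the maximal dyadic squares $S$ of side less than $1$ with $\int_{S^*}f^q>t^q|S|$. They satisfy $\int_{S^*}f^q\le4t^q|S|$ and lie in $\{\mathcal Mf>ct\}$, and $f\le t$ almost everywhere outside them. Summing the rescaled form of \eqref{LA} over these squares gives
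\[
\int(f-4Nt)_+\ls\int_{\{\mathcal Mf>ct\}}(\eps t+C_\eps\mathcal Me).
\]
Integrate over $t>t_0$ and use the maximal theorem. This gives
\[
\|f\|_2^2\ls t_0^2+\eps\|f\|_2^2+C_\eps\|f\|_2\|e\|_2,
\]
and so $\|f\|_2\ls\|f\|_q+\|e\|_2$. Since $\|f\|_q^2\le\|f\|_1\|f\|_2$, we get $\|f\|_2\ls\|f\|_1+\|e\|_2$. Finally, \eqref{LB} gives $\|f\|_1\ls\eps\|f\|_2+C_\eps\|e\|_2$. Hence $\|f\|_2\ls\|e\|_2$. \eop

\noindent{\em Proof of Lemma \ref{loc}.} Omit the center $x$ and the index $j$. We have $\int_{P\cap B_{4r}}|\nabla v|\ls rm$. By (A2), applied to $v\chi_P$, the set $P\cap B_{4r}$ splits into sets $G$ with $\sum|G|^{1/2}\ls r$, on each of which $v$ is within $Cm$ of a constant.

Keep the sets with $|G|\ge cr^2$. The others have total area $\ls c^{1/2}r^2$. Put $h=(\min_l|v-\cc_l|-Cm)_+$. For small $c$, Lemma \ref{dens}(i) applies to all level sets of $h$ on the ball $B_{2r}$, and it gives $\|h\|_{L^2(P\cap B_{2r})}\ls rm$.

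Let $\phi$ be a cutoff function between $B_r$ and $B_{2r}$. Then $\|\nabla(\phi h)\|_{L^{4/3}(P)}\ls r^{1/2}m$. Lemma \ref{dens}(iii) for $\phi h$, together with Lemma \ref{part}(i), proves the claim. \eop

\subsection{Almost convexity}

\noindent{\em Proof of Lemma \ref{conv}.} (i) Let $D\subset B$ be a thin open convex neighborhood of $\co Z$, and let $W=\omega_0\cap D$. Submodularity of the perimeter gives $\Per(W)\le\Per(D\cap Q)+\df(B)$. On the sides of $Q$, the reduced boundary of $W$ is contained in that of $D\cap Q$. Hence $\Per_{\R^2}(W)\le\Per_{\R^2}(D\cap Q)+\df(B)$, which gives (i).

(ii) Almost every line meets $W^1$ in finitely many open intervals. Their $n$ endpoints are its intersections with $\partial^*W$, and the rest of the line lies in $W^0$, see \cite[Section 3.11]{AFP}. The lines meeting $Z\cap\omega_0^0$ have measure at most $2\xi$. On any other line, the points of $Z$ lie in the closures of the intervals.

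So $n\ge2$ on a set of lines of measure at least $\Per_{\R^2}(\co Z)-2\xi$. By (i), the integral of $n$ is at most $2\Per_{\R^2}(\co Z)+4\xi$. Hence $n>2$ only on a set of measure $\ls\xi$. We discard these lines, those meeting $Z\cap\omega_0^0$, and those meeting $(B\cap K)\setminus\partial P_0$.

(iii) Constants may depend on $c$. Choose $(y,y')\in G_1\times G_2$ uniformly at random, and let $\nu=(y'-y)/|y'-y|$. By \eqref{pairs}, the line through $y,y'$ is exceptional with probability $\ls\xi/r_1$. If it is not exceptional, then almost surely
\[
|(u(y')-u(y))\cdot\nu|\le\int_{[y,y']}|e(u)|\,d\cH.
\]
The point $(1-s)y+sy'$ has a density $\ls(r_1+sr_2)^{-2}$. By H\"older's inequality, the mean of the right side is at most a constant times
\[
\|g\|_{L^{4/3}(B^2)}\int_0^1r_2(r_1+sr_2)^{-3/2}\,ds\ls r_1^{-1/2}\|g\|_{L^{4/3}(B^2)}.
\]
Let $\tau'$ be the sum of this bound and $\tau$. We have $(b_2(y')-b_2(y))\cdot\nu=0$. For large $M_1$ it follows that $|(b_1-b_2)(y)\cdot\nu|\ls\tau'$ with probability at least $\frac12$.

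For a quarter of the points $y\in G_1$, this holds for a quarter of the points $y'\in G_2$. It then holds for two directions $\nu$ whose lines form an angle $\gs1$. So the affine map $b_1-b_2$ is $\ls\tau'$ on a subset of $B^1$ of measure $\gs r_1^2$, and hence on $B^1$. \eop

\noindent{\em Proof of Lemma \ref{chain}.} The set $Z$ is compact and connected, and it misses $\omega_0^0$ by Lemma \ref{dens}(ii). By \eqref{free} it lies in a rectangle of area at most $0.61$. So Lemma \ref{conv} applies with $\xi=2X$.

(i) Let $\Pi$ be the sum of $\Per_{\R^2}(P_j)$ over the chain. As in \eqref{rem}, $\Per_{\R^2}(\omega_0\cap D)\ge0.99\,\Pi-2X$. Form the closed polygon through $z$, one point of each successive window, and $z'$. Since $2\diam\bar P_j\le\Per_{\R^2}(P_j)$, its length is at most $\Pi/2+|z-z'|$. The set $Z$ lies within distance $\ls L^+$ of this polygon. Hence
\[
\Per_{\R^2}(\co Z)\le\Pi/2+|z-z'|+CL^+.
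\]
Lemma \ref{conv}(i) and $X\le L^+$ now give $\lambda\ls\Pi\ls|z-z'|+L^+$.

(ii), (iii) Let $P_j,P_k$ be members with $L_j\le L_k$ and $\dist(P_j,P_k)\ls L_k$. By Lemma \ref{kornP}, $|v_j|^2\ls e_j$ on half of $P_j$, and likewise for $k$. For large $M$, Lemma \ref{conv}(iii) and \eqref{ej} give
\begin{equation}\label{link}
\sup_{\bar P_j}|a_j-a_k|+L_j|A_j-A_k|\ls\tau_{jk}:=\big((e_j+e_k)L_k/L_j\big)^{1/2}.
\end{equation}
We have $\lambda/L^-\ls H/X=1/\vartheta$, so $\tau_{jk}\ls T$. In the situation of (iii), all members lie within distance $\ls L_m$ of $P_m$ by (i). So \eqref{link} proves (iii).

By the Cauchy--Schwarz inequality, the sum of the $\tau_{jk}$ over consecutive members is $\ls(E\lambda/L^-)^{1/2}\ls T$. Since $\diam Z\ls\lambda$, summing \eqref{link} proves (ii). \eop

\section{Trace estimates for windows}\label{s6}

\subsection{Step 1: Absence of branching}

We first show that the constants in Lemma \ref{loc} nearly coincide where the defect $\df$ is small.

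\begin{lemma}\label{branch}
For $c>0$ there are $\Lambda\ge1$ and $\eta>0$ with the following property. Let $z\in\Sigma_{jk}$, $k<j$, and $i\in\{j,k\}$. Suppose that
\[
\Lambda d\le L_j/10,\qquad\df\big(\overline{B_{\Lambda d}(z)}\big)\le\eta d.
\]
Let $G_1,G_2\subset P_i\cap B_d(z)$ satisfy $|G_l|\ge cd^2$ and $|v_i-\cc_l|\ls\sqrt{e_j}$ on $G_l$. Then $|\cc_1-\cc_2|\ls\sqrt{e_j}$.
\end{lemma}

\Proof Constants may depend on $c$. All balls are centered at $z$, and $B'=B_{\Lambda d/2}$. By \eqref{ej}, $\int_{B'}g\ls\Lambda d\sqrt{e_j}$. The coarea formula gives $\tau\le C(\Lambda,\eta)\sqrt{e_j}$ and sets $F_l$ with
\[
G_l\subset F_l\subset P_i\cap B'\cap\{|v_i-\cc_l|\le\tau\},\qquad I_i(F_l;B')\le\eta d.
\]

Call a subset $F$ of $P_j$ or $P_k$ \emph{thick} if $|F\cap B_r|\gs r^2$ for $2d\le r\le\Lambda d/2$. If $\eta$ is small, Lemma \ref{dens}(i) shows that
\begin{equation}\label{thick}
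F\text{ is thick whenever }|F\cap B_d|\gs d^2\text{ and }I(F;B')\le\eta d,
\end{equation}
where $I$ is taken in the piece containing $F$.

Each of the sets $F_1$, $F_2$ and $P_j\cap B'$ has area $\gs d^2$ and perimeter $\ls d$ in $B_d$. By the isoperimetric inequality, it has an indecomposable component of area $\gs d^2$ in $B_d$. Denote these components by $F_1'$, $F_2'$ and $F'$. They are thick by \eqref{thick}, and their supports are connected.

\textbf{Case $i\ge1$.} Let $Z$ consist of $\bar F_1'$, $\bar F_2'$ and a segment in $B_d$ joining them. Lemma \ref{conv} applies with $\xi=3d$. Use its part (iii) with $b_l=a_i+\cc_l$, the sets $F_l'\cap B_r$, and $r_1=r_2=r=3M_1d$. This is possible if $\Lambda$ is large. With \eqref{ej} we get $|\cc_1-\cc_2|\ls\tau+\sqrt{e_j}$.

\textbf{Case $i=0$.} We suppose $|\cc_1-\cc_2|>2\tau$, so that $F_1\cap G_2=\emptyset$, and derive a contradiction.

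Reflect $\omega_0$, $K$ and $F_1$ in the vertical and in the horizontal side of $Q$ nearest to $z$. The resulting square contains $B_{\Lambda d}$. Treating the four copies of $Q$ separately, we see that the defect of this ball grows by a factor at most $4$. So Lemma \ref{conv}(ii) holds in the reflected square for sets $Z\subset\bar B'$. We keep the notation $P_0$ and $F'$ for the unreflected sets.

\emph{A separating curve.} By (A5), the boundary of the reflected $F_1$ in $B'$ consists of countably many Jordan curves and cross-cuts $\gamma$ of $B'$, whose lengths add up. Almost every pair in $G_1\times G_2$ is separated by one of them. Let $s_\gamma$ be the measure of the pairs separated by $\gamma$. The relative isoperimetric inequality in $B_d$ gives $s_\gamma\ls d^2\cH(\gamma\cap B_d)^2$. Therefore
\[
\sum\nolimits_\gamma s_\gamma^{1/2}\ls d^2,\qquad\sum\nolimits_\gamma s_\gamma\gs d^4,
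\]
and some $\gamma$ has $s_\gamma\gs d^4$. Let $V^\pm$ be the intersections of $P_0$ with the two sides of this curve in $B'$. Both are thick by \eqref{thick}.

Outside the boundary of the reflected $\omega_0$, the curve $\gamma$ runs only in the copies of $K\setminus\partial P_0$ and of the cut measured by $I_0(F_1;B')$. These have length $\ls\eta d$. Let $Z$ consist of the closure of $\gamma$, the set $\bar F'$, and a segment in $B_d$ joining them. Then Lemma \ref{conv}(ii) applies with $\xi\ls d$.

\emph{Crossing segments.} Let $2d\le r\le r'$ and $4r'\le\Lambda d/2$. Consider the triples $(p,p',y)$ with
\[
p\in V^+\cap B_r,\quad p'\in V^-\cap B_r,\quad y\in F'\cap B_{r'},\quad y':=y+2(p'-p)\in F'.
\]
The set $F'$ is thick and has perimeter $\ls r'$ in $B_{2r'}$. A translation by at most $4r$ thus changes it in $B_{r'}$ by an area $\ls rr'$. We fix $r'/r$ large enough that the triples have measure $\gs r^4r'^2$.

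The point $w=2p-y=2p'-y'$ lies in $B'$. Since $\gamma$ separates $p$ from $p'$, it meets $[p,w]$ or $[p',w]$. In the first case, $p\in P_0$ lies strictly between $y\in Z$ and a point of $\gamma\subset Z$. So, apart from a null set of triples, the line through $p$ and $y$ is exceptional. In the second case, the line through $p'$ and $y'$ is exceptional.

By \eqref{pairs}, the triples for which one of these lines is exceptional have measure $\ls d\,r^3r'^2$. Hence $r\ls d$. This is a contradiction if we take $r/d$ large, and then $\Lambda$ large. \eop

\subsection{Step 2: The energy of a hinge}

Let $\Lambda,\eta$ be given by Lemma \ref{branch} for sets of the size provided by Lemma \ref{loc}. Let $M_2\ge1$ be a constant to be fixed in Step 3. Call a window $\Sigma_{jk}$, $k<j$, \emph{regular} if
\[
\df\big(\overline{B_r(z)}\big)\le\frac\eta\Lambda\,r\qquad\text{for all }z\in\Sigma_{jk}\text{ and }M_2\,y_{jk}\le r\le L_j/10.
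\]

\begin{lemma}\label{energy}
Every regular window satisfies $y_{jk}^2|A_j-A_k|^2\le C(M_2)\,e_j$.
\end{lemma}

\Proof Constants may depend on $M_2$. Write $\Sigma=\Sigma_{jk}$, $y=y_{jk}$ and $\alpha=|A_j-A_k|$, and assume $y,\alpha>0$. Put $d_0=M_2y$ and $d_1=L_j/(80\Lambda)$. By \eqref{ej}, Lemma \ref{loc} applies to both $v_j$ and $v_k$ with $m\ls\sqrt{e_j}$, on all balls of radius $\ls L_j$ centered on $\Sigma$.

Suppose first $d_0>d_1$, so that $y\gs L_j$. Apply Lemma \ref{loc} on a ball containing $\bar P_j$. Chebyshev's inequality and the pigeonhole principle give a subset of $\Sigma$ of length $\gs y$ on which $a_j-a_k=v_k-v_j$ is within $C\sqrt{e_j}$ of a constant. This subset has diameter $\gs y$ by Lemma \ref{part}(i). So $\alpha y\ls\sqrt{e_j}$.

Now let $d_0\le d_1$. For $d\in[d_0,d_1]$ and $z\in\Sigma$, apply Lemma \ref{loc} with $r=2d$, and Lemma \ref{branch} with $8d$ in place of $d$. They give a single vector $\cc$ with
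\[
\int_{\Sigma\cap B_{2d}(z)}|a_j-a_k-\cc|^2\,d\cH\ls d\,e_j.
\]
Summing over a maximal $d$-separated set of centers, we obtain
\begin{equation}\label{frac}
\alpha^2\iint_{\{z,z'\in\Sigma,\ |z-z'|\le d\}}|z-z'|^2\,d\cH(z)\,d\cH(z')\ls y\,d\,e_j.
\end{equation}

Choose $\Sigma'\subset\Sigma$ with diameter at most $d_1/2$ and length $\gs y$. We estimate the measure of $\Sigma'\times\Sigma'$ by sorting the pairs according to their distance.
\begin{itemize}
\item Pairs at distance less than $\eps y$ have measure $\ls\eps y^2$, by Lemma \ref{part}(i). We fix $\eps$ so that they make up at most half of all pairs.
\item Pairs at distance in $[\eps y,d_0]$ have measure $\ls e_j/\alpha^2$, by \eqref{frac} with $d=d_0$.
\item Pairs at distance in $(d/2,d]$, where $d=2^nd_0$, have measure $\ls ye_j/(d\alpha^2)$. The sum over $n\ge1$ is $\ls e_j/\alpha^2$.
\end{itemize}
Hence $y^2\ls e_j/\alpha^2$. \eop

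\subsection{Step 3: Most windows are good}

\noindent{\em Proof of Theorem \ref{hinge}.} For each window that is not regular, choose a closed ball violating the definition. Vitali's lemma selects disjoint balls $B^n$ of radii $r_n$ among these. Every chosen ball lies in some $5B^n$ and has radius at most $2r_n$.

Changes of $\omega_0$ in disjoint closed balls can be made simultaneously, and their gains in perimeter add up. The $B^n$ have radii at most $\frac1{10}$, so they split into boundedly many families of total area at most $2$. By \eqref{stand}, $\sum_n\df(B^n)\ls X$. Hence $\sum_nr_n\ls X$, with a constant independent of $M_2$.

A window $\Sigma_{jk}$ assigned to $B^n$ meets $5B^n$ and satisfies $y_{jk}\le\min\{2r_n,L_j\}/M_2$. Only boundedly many of these windows have $L_j\ge r_n$, and the others satisfy $\sum L_j\ls r_n$. So their total length is $\ls r_n/M_2$. We now fix $M_2$ so that the windows that are not regular have total length at most $X/30$, and we discard them.

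Each $j$ occurs in boundedly many windows $\Sigma_{jk}$ with $k<j$. Moreover $\sum_{j\ge1}L_j\ls H$ and $\sum_je_j\ls E$. For $c$ small and $C$ large, the windows with $y_{jk}<c\vartheta L_j$ therefore have total length at most $X/30$, and so do those with $e_j>CEy_{jk}/X$. We discard these too.

For the remaining windows, \eqref{transl}, Lemma \ref{energy} and $X\le1$ give
\[
\|a_j-a_k\|^2\ls\frac{e_j}{y_{jk}^2}+\frac E{y_{jk}}\ls\frac E{Xy_{jk}}.
\]
This is \eqref{good}. \eop

\appendix

\section{Appendix}

Besides the standard theory of $BV$ functions and Caccioppoli partitions \cite{AFP}, we have used the following results.

\smallskip\noindent\textbf{(A1) Density} \cite[Theorem 1.1]{CC}. For $u\in GSBD^2(Q)$ there are $u_k\in SBV^2(Q;\R^2)\cap L^\infty$ with $u_k\to u$ in measure, $e(u_k)\to e(u)$ in $L^2$ and $\cH(J_{u_k}\triangle J_u)\to0$.

\smallskip\noindent\textbf{(A2) Piecewise Poincar\'e inequality} \cite[Theorem 2.3]{F3}. Let $D$ be a bounded Lipschitz domain, $w\in SBV(D;\R^2)$ with $\cH(J_w)<\infty$, and $s>0$. There is a Caccioppoli partition of $D$ whose interfaces outside $J_w$ have length at most $s$, and on each of whose elements $w$ is within $Cs^{-1}\|\nabla w\|_{L^1}$ of a constant. The constant $C$ is universal.

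\smallskip\noindent\textbf{(A3) Piecewise rigidity} \cite{CGP}. If $w\in SBD(D)$ satisfies $e(w)=0$ and $\cH(J_w)<\infty$, then $w$ is a rigid motion on each element of a Caccioppoli partition of $D$.

\smallskip\noindent\textbf{(A4) Korn's inequality for small jump sets} \cite{CCS}. Let $S$ be a square of side $\delta$, $q=\frac43$ and $w\in GSBD^q(S)$. There are a set $W$ with $|W|\ls\cH(J_w)^2$ and a rigid motion $b$ such that
\[
\delta^{-1}\|w-b\|_{L^q(S\setminus W)}+\|\nabla w-\nabla b\|_{L^q(S\setminus W)}\ls\|e(w)\|_{L^q(S)}.
\]

\smallskip\noindent\textbf{(A5) Planar sets of finite perimeter} \cite{ACMM}. A bounded set $F\subset\R^2$ of finite perimeter is the disjoint union of countably many indecomposable sets, whose perimeters add up to that of $F$. Its reduced boundary is, up to a null set, a countable union of rectifiable Jordan curves whose lengths add up to $\Per_{\R^2}(F)$. The function $\chi_F$ is a sum, with signs, of the characteristic functions of their interiors.

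\end{document}
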